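\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gr}{gr}

\title{Affine lines and finite quotients in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on a smooth complex projective variety $X$. Esser and Scavia proved that the classes of $X/G$ and of its resolution can differ modulo $[\A^1]$ in the Grothendieck ring of varieties, that they agree when $G$ is abelian, and that replacing $X^n$ by the polydiagonal compactification does not change $[X^n/S_n]$ modulo $[\A^1]$. We give short proofs of all three theorems, in their original generality over fields of characteristic zero. The first and third follow from the fact that a finite quotient of an affine line is an affine line. The second follows from an explicit toric chart on $X/G$.
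\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. A separated $k$-scheme $X$ of finite type has a class $[X]$ in the Grothendieck ring $K_0(\Var_k)$. This is the universal invariant that is additive under cutting out closed subschemes and multiplicative under products. Put $\LL=[\A^1]$, and write $a\equiv b$ when $\LL$ divides $a-b$. Larsen and Lunts \cite{LLsr} related this congruence to stable birational geometry. In particular, for a smooth proper $k$-variety $Y$,
\begin{equation}\label{eq:LL}
[Y]\equiv 1\quad\Longleftrightarrow\quad Y\text{ is stably rational over }k.
\end{equation}
(They work over $\mathbb{C}$, but their proof applies over $k$; see \cite[Theorem 1.1]{Shein}.) Their study of motivic zeta functions led them to ask whether quotient singularities are visible modulo $\LL$.

\begin{question}[{\cite[Question 6.7]{LL}}]\label{q}
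Suppose that a finite group $G$ acts on a smooth complex projective variety $X$, and that $Y$ resolves the singularities of $X/G$. Is $[Y]\equiv[X/G]$? Is this true at least for symmetric powers of smooth projective varieties?
\end{question}

Esser and Scavia \cite{ES} proved three theorems on this question, and our purpose is to simplify their proofs. The first gives a negative answer in general. Recall that $BG$ is called \emph{stably rational} if $V/G$ is stably rational for one, or equivalently every, faithful representation $V$. Saltman \cite{Saltman} found groups for which this fails over $\mathbb{C}$.

\begin{theorem}[{\cite[Theorem 1.2]{ES}}]\label{thm:cone}
Let $V$ be a faithful representation of a finite $k$-group $G$ with $V^G\neq0$, and let $Y$ be a resolution of $\PP(V)/G$. Then $[Y]\equiv[\PP(V)/G]$ exactly when $BG$ is stably rational over $k$.
\end{theorem}

The proof in \cite{ES} rests on the formula $[P/G]=(\LL-1)[Z/G]$ for an equivariant $\G_m$-torsor $P\to Z$, versions of which appear in \cite[\S5]{Looijenga} and \cite[\S4]{EV}. Esser and Scavia prove it in every characteristic by a double induction, using generic stabilizers, groups of multiplicative type and descent. They then deduce a formula for line bundles \cite[Remark 2.6]{ES}. We treat fibrations in affine lines directly (Lemma \ref{lem:lines}). This is easier because $\A^1$, unlike $\G_m$, has no nontrivial forms in characteristic zero, so that only geometric fibers have to be inspected.

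The second theorem gives a positive answer for abelian groups. The terms $\LL$-rational singularities and $\LL$-rational fibers are recalled in Definition \ref{def:L}.

\begin{theorem}[{\cite[Theorem 1.3]{ES}}]\label{thm:abelian}
Let a finite discrete abelian group $G$ of exponent $e$ act on a smooth quasi-projective $k$-variety $X$, and assume that $k$ contains a primitive $e$th root of unity. Then the singularities of $X/G$ are $\LL$-rational, and so $[Y]\equiv[X/G]$ for every resolution $Y$.
\end{theorem}

In \cite{ES}, where $X$ is projective and the action is faithful, one constructs an equivariant toroidal model of $X$, joins it to $X$ by equivariant weak factorization, and follows the quotient through each blowup. Burke \cite{Burke} adapted arguments of Esser--Scavia and Bittner to prove a refinement of the theorem. We omit all three steps, because $X/G$ itself is Zariski-locally \'etale over a toric variety (Proposition \ref{prop:chart}). Charts of this kind are familiar from work of Luna \cite{Luna} and Abramovich--Temkin \cite{AT}, and the linear case is close to \cite[Lemma 1.1]{EV}. What we need, and prove directly, is that they exist without modifying $X$ or extending any residue field. Ordinary weak factorization still enters, as in \cite{ES}, to show that $\LL$-rationality does not depend on the resolution.

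The third theorem concerns Ulyanov's polydiagonal compactification $X\langle n\rangle$, an iterated $S_n$-equivariant blowup of $X^n$ \cite{Ulyanov}.

\begin{theorem}[{\cite[Theorem 1.4]{ES}}]\label{thm:poly}
For a smooth quasi-projective $k$-variety $X$ of positive dimension and any $n\geq1$, the fibers of $X\langle n\rangle/S_n\to X^n/S_n$ are $\LL$-rational. Hence $[X\langle n\rangle/S_n]\equiv[X^n/S_n]$.
\end{theorem}

We follow \cite{ES} in treating one blowup at a time, in the description of the normal bundles, and in the use of elementary symmetric functions. The main work there is the construction of towers of stratifications by vector bundles \cite[\S4.1]{ES}, which relies on Totaro's lemma \cite[Lemma 4.4]{Gottsche}. We replace it by two applications of Lemma \ref{lem:lines}. Shein \cite{Shein} has since answered the second part of Question \ref{q} affirmatively, by a method that does not use these theorems.

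\subsection*{Notation}
All fields have characteristic zero. Varieties are integral, toric varieties are normal with split torus, and $\PP(V)$ is the space of lines in $V$. A finite $k$-group is a finite group scheme over $k$, not necessarily constant. Groups act diagonally on products. The residue field of a point $s$ is $k(s)$.

\section{Preliminaries}

\subsection{Quotients of Line Fibrations}

Let a finite $k$-group $G$ act on a quasi-projective $k$-scheme $P$. Taking invariants is exact in characteristic zero. Therefore the formation of $P/G$ commutes with base change and with reduction, and $[P/G]=[T/G]+[(P\setminus T)/G]$ for every stable closed subscheme $T$. Also, if $G$ is discrete and $P$ is the disjoint union of the translates of an open subscheme $P_1$ with stabilizer $G_1$, then restriction of invariant functions gives $P/G=P_1/G_1$.

Call a morphism a \emph{line fibration} if each of its nonempty geometric fibers is isomorphic to the affine line.

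\begin{lemma}\label{lem:lines}
If $f\colon P\to Z$ is a $G$-equivariant line fibration of quasi-projective $k$-schemes, then $[P/G]\equiv0$.
\end{lemma}

\begin{proof}
Let $C$ be a nonempty fiber of $P/G\to Z/G$, say over $s$, with its reduced structure. We claim that $C\cong\A^1_{k(s)}$.

Let $\Omega$ be an algebraic closure of $k(s)$. The $\Omega$-points of $Z$ above $\Spec\Omega\to Z/G$ form one $G(\Omega)$-orbit. If $z$ is one of them and $H$ is its stabilizer, then $C_\Omega=f^{-1}(z)/H\cong\A^1_\Omega/H$. The group $H$ acts by affine maps, so it fixes the barycenter of any orbit. In a coordinate $t$ centered there, it acts by roots of unity, and its ring of invariants is $\Omega[t^r]$ for some $r\geq1$. Thus $C_\Omega\cong\A^1_\Omega$. The smooth completion of $C$ therefore has genus zero and a single geometric point at infinity. That point is Galois-invariant, hence rational, which proves the claim.

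An isomorphism $C\cong\A^1_{k(s)}$ extends over a dense open subset of the closure of $s$. By noetherian induction, $(P/G)_{\mathrm{red}}$ is a finite disjoint union of locally closed subschemes of the form $\A^1\times B$.
\end{proof}

\begin{corollary}\label{cor:cone}
For every representation $V$ of $G$ and every quasi-projective $G$-scheme $Z$,
\[
[(Z\times V)/G]+[(Z\times\PP(V))/G]=[(Z\times\PP(V\oplus k))/G]\equiv[Z/G].
\]
\end{corollary}

\begin{proof}
The equality comes from $\PP(V\oplus k)=V\sqcup\PP(V)$. Projection from the fixed point $p=[0:1]$ makes the complement of $Z\times\{p\}$ an equivariant line fibration over $Z\times\PP(V)$, so Lemma \ref{lem:lines} gives the congruence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Write $V=V'\oplus k$. Corollary \ref{cor:cone} with $Z=\Spec k$ gives $[\PP(V)/G]\equiv1$. By \eqref{eq:LL}, the congruence in the theorem holds exactly when $Y$ is stably rational. Since $Y$ is birational to $V'/G$ and $V'$ is faithful, this means that $BG$ is stably rational.
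\end{proof}

\subsection{Toric Charts and \texorpdfstring{$\LL$}{L}-rational Singularities}

The material in this subsection is due to Nicaise and Shinder \cite[\S4.2]{NS}. The terminology for fibers is that of \cite{ES}.

\begin{definition}\label{def:L}
The fibers of a proper morphism $h\colon Y\to S$ of $k$-schemes of finite type are \emph{$\LL$-rational} if $[h^{-1}(s)]\equiv1$ in $K_0(\Var_{k(s)})$ for all points $s\in S$, closed or not. The singularities of a variety are \emph{$\LL$-rational} if the fibers of some resolution are.
\end{definition}

We use two standard facts. First, $\LL$-rationality of the fibers implies $[Y]\equiv[S]$, by spreading out and noetherian induction \cite[Lemma 4.2.5]{NS}. Second, if one resolution of a variety has $\LL$-rational fibers, then so does every resolution. This follows from weak factorization \cite{AKMW}; see the discussion after \cite[Definition 4.2.4]{NS}. In particular, having $\LL$-rational singularities is a Zariski-local property.

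\begin{lemma}[{\cite[Example 4.2.6(3)]{NS}}]\label{lem:toric}
A variety covered by Zariski open subsets that admit \'etale morphisms to toric varieties has $\LL$-rational singularities.
\end{lemma}

\begin{proof}
An \'etale pullback of a resolution is a resolution, and its fibers arise from the original ones by field extension. So it suffices to treat a toric variety, which we resolve by a regular subdivision of its fan. Consider a point in the orbit of a cone $\tau$. Its fiber is a disjoint union of split tori of dimensions $\dim\tau-\dim\rho$, indexed by the cones $\rho$ of the subdivision whose relative interiors partition that of $\tau$. Modulo $\LL$, its class is $\sum_\rho(-1)^{\dim\tau-\dim\rho}$. This sum is $1$ by additivity of the compactly supported Euler characteristic on these relative interiors.
\end{proof}

\section{Abelian Groups}

Let $k$, $G$ and $X$ be as in Theorem \ref{thm:abelian}, and put $d=\dim X$. Every $k$-linear representation of $G$ is then a direct sum of eigenspaces, so eigenvectors lift along equivariant surjections. To build a chart, we take monomials in local coordinates and multiply them by units to make them invariant.

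\begin{proposition}\label{prop:chart}
Every closed point $s\in X/G$ has a Zariski neighborhood with an \'etale morphism to a toric variety.
\end{proposition}

\begin{proof}
Let $R=\OO_{X/G,s}$, with maximal ideal $\mathfrak m$ and residue field $K$. Let $A$ be the semilocal ring of $X$ at the points above $s$, let $J$ be its Jacobson radical, and put $F=A/J$. Then $A^G=R$, $F^G=K$, and $G$ is transitive on $\Spec F$.

By transitivity, a nonzero eigenvector in $F$ vanishes nowhere, so it is a unit. Hence the characters occurring in $F$ form a group $M$, and their eigenspaces in $F$ are one-dimensional over $K$. Lifting, we see that each element of $M$ is the character of a unit of $A$.

Since $J$ is spanned by eigenvectors, we can choose eigenvectors $u_1,\dots,u_d\in J$ that form a regular system of parameters at one point above $s$. By transitivity they do so at all of them, and therefore $\gr_JA$ is the polynomial ring $F[u_1,\dots,u_d]$. For $m\in\Z^d$, let $\chi(m)$ be the character of the monomial $u^m$, and set
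\[
\Lambda=\chi^{-1}(M),\qquad P=\Lambda\cap\Z_{\geq0}^d.
\]
The lattice $\Lambda$ has finite index in $\Z^d$, and $\Spec k[P]$ is a toric variety. By choosing its values on a basis, we obtain a homomorphism $\varepsilon\colon\Lambda\to A^\times$ such that $\varepsilon(m)$ has character $\chi(m)^{-1}$. This gives a homomorphism of $k$-algebras
\[
\varphi\colon k[P]\to R,\qquad m\mapsto\varepsilon(m)u^m.
\]

We check that $\varphi$ is \'etale at $s$. The invariant part of $Fu^m\subset\gr_JA$ is zero if $m\notin P$, and is the $K$-line spanned by the initial form of $\varphi(m)$ if $m\in P$. Thus $\varphi$ induces an isomorphism
\[
K[P]\xrightarrow{\ \sim\ }(\gr_JA)^G=\gr R,
\]
where $R$ is filtered by the ideals $R\cap J^i$. This filtration defines the $\mathfrak m$-adic topology, because $J$ is the radical of $\mathfrak mA$ and, by averaging, $R\cap\mathfrak m^iA=\mathfrak m^i$. The finite separable extension $K/k$ lifts to $\widehat R$ by Hensel's lemma. The resulting map $K\otimes_kk[[P]]\to\widehat R$ is an isomorphism, since it is one on associated graded rings. Here $k[[P]]$ is the completion of $k[P]$ at the torus-fixed point. So $\varphi$ is flat and unramified at $s$, and defines an \'etale morphism near $s$.
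\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
The neighborhoods given by Proposition \ref{prop:chart} cover $X/G$, so Lemma \ref{lem:toric} applies.
\end{proof}

\section{Symmetric Powers}

We first compute the class of the quotient of a model exceptional divisor. We then recognize this model at each step of Ulyanov's construction.

\subsection{Representations Attached to Partitions}

Let $\pi$ be a partition of $\{1,\dots,n\}$, and write $|\pi|$ for its number of blocks. Let $S_\pi\subset S_n$ be its stabilizer, and let $S'_\pi=\prod_{B\in\pi}S_B$ be the normal subgroup preserving every block. The group $S_\pi$ acts on
\[
W=W_\pi=\Big\{a\in k^n:\ \sum_{l\in B}a_l=0\text{ for all }B\in\pi\Big\}.
\]

\begin{proposition}\label{prop:model}
Suppose that $|\pi|<n$ and $d\geq1$. If $Z$ is a quasi-projective $S_\pi$-scheme over $k$ on which $S'_\pi$ acts trivially, then $[(Z\times\PP(W^d))/S_\pi]\equiv[Z/S_\pi]$.
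\end{proposition}

\begin{proof}
By Corollary \ref{cor:cone}, we must show that $[(Z\times W^d)/S_\pi]\equiv0$. We use induction on $d$.

The quotient $Q=W/S'_\pi$ is an affine space. Its coordinates are the elementary symmetric functions of degrees $2,\dots,|B|$ in the variables of each block $B$. There is at least one such coordinate, and $S_\pi$ permutes them, so the line $\ell\subset Q$ spanned by $(1,\dots,1)$ is stable. Since $(Z\times W)/S_\pi=(Z\times Q)/S_\pi$, the case $d=1$ follows from Lemma \ref{lem:lines} applied to $Z\times Q\to Z\times(Q/\ell)$.

Let $d\geq2$. The closed subset $\{w_d=0\}$ of $Z\times W^d$ is $Z\times W^{d-1}$, which is covered by induction. On its complement, consider the equivariant morphism
\[
(z,w_1,\dots,w_d)\longmapsto(z,\,w_1\wedge w_d,\,w_2,\dots,w_d)\in Z\times\textstyle\bigwedge^2W\times W^{d-1}.
\]
In a nonempty geometric fiber only $w_1$ varies, and it ranges over a coset of the line spanned by $w_d$. So Lemma \ref{lem:lines} applies again.
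\end{proof}

The lines in this proof are orbits of the additive group. Discarding such orbits is a classical way to compute Euler characteristics; compare \cite{BB}.

\subsection{The Polydiagonal Blowups}

Let $X$ be smooth and quasi-projective of dimension $d\geq1$. Inside $X^n$, let $\Delta^\pi$ be the locus where the coordinates are constant on each block of $\pi$. Ulyanov \cite{Ulyanov} constructs a tower
\[
X\langle n\rangle=Y_{n-1}\to\dots\to Y_1\to Y_0=X^n
\]
as follows. Write $\Delta^\pi_j\subset Y_j$ for the proper transform of $\Delta^\pi$. Then $Y_j$ is the blowup of $Y_{j-1}$ along the subschemes $\Delta^\tau_{j-1}$ with $|\tau|=j$, which are smooth and pairwise disjoint. Note that $\Delta^\pi_j$ is empty for $j\geq|\pi|$.

The next lemma is standard and is also used in \cite[\S4.2]{ES}. We include a proof for completeness.

\begin{lemma}\label{lem:normal}
For $j<|\pi|$, the scheme $\Delta^\pi_j$ is smooth. If $N^\pi_j$ denotes its normal bundle in $Y_j$, then $\PP(N^\pi_j)$ is $S_\pi$-equivariantly isomorphic to the pullback of $\PP(N^\pi_0)$.
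\end{lemma}

\begin{proof}
Let $I^\pi_j$ be the ideal of $\Delta^\pi_j$, and let $\pi\vee\sigma$ be the finest common coarsening of $\pi$ and $\sigma$. We prove the lemma by induction on $j$, together with the identity
\begin{equation}\label{eq:ideals}
I^\pi_j+I^\sigma_j=I^{\pi\vee\sigma}_j\qquad\text{for all }\pi,\sigma.
\end{equation}
The case $j=0$ is clear. If $|\tau|=j$, then $\tau\vee\pi$ equals $\tau$ or has fewer than $j$ blocks. By \eqref{eq:ideals} for $j-1$, each center $\Delta^\tau_{j-1}$ is therefore contained in $\Delta^\pi_{j-1}$ or disjoint from it. The usual blowup charts now show that $\Delta^\pi_j$ is smooth and that
\begin{equation}\label{eq:total}
I^\pi_{j-1}\OO_{Y_j}=I^\pi_j\cdot\OO(-E^\pi),
\end{equation}
where $E^\pi$ is the sum of the exceptional divisors over the centers contained in $\Delta^\pi_{j-1}$.

Above a center contained in both $\Delta^\pi_{j-1}$ and $\Delta^\sigma_{j-1}$, we get \eqref{eq:ideals} by pulling back the identity for $j-1$ and cancelling the invertible factor in \eqref{eq:total}. Above any other center both sides are the unit ideal, and away from the centers nothing changes. Finally, \eqref{eq:total} gives an equivariant surjection from the pullback of $(N^\pi_{j-1})^\vee$ onto $(N^\pi_j)^\vee\otimes\OO(-E^\pi)$. These bundles have equal rank, so it is an isomorphism. Projectivizing removes the twist.
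\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Fix a point $s\in X^n/S_n$, and denote fibers over $s$ by a subscript. All classes below lie in $K_0(\Var_{k(s)})$. The fiber of $Y_j/S_n$ over $s$ is $(Y_j)_s/S_n$, and for $j=0$ its class is $1$. For $1\leq j<n$, cutting out the centers and the exceptional divisors gives
\begin{equation}\label{eq:step}
[(Y_j)_s/S_n]-[(Y_{j-1})_s/S_n]=\sum_\pi\Big([\PP(N^\pi_{j-1})_s/S_\pi]-[(\Delta^\pi_{j-1})_s/S_\pi]\Big),
\end{equation}
where $\pi$ runs over representatives of the $S_n$-orbits of partitions with $j$ blocks. It suffices to show that each summand is divisible by $\LL$.

The projections to $X$ of the points of $(X^n)_s$ form a finite set. As $X$ is quasi-projective, this set has an open neighborhood $U$ with trivial tangent bundle. A trivialization identifies the tangent bundle of $U^n$ equivariantly with $U^n\times(k^n)^d$. The vectors tangent to $\Delta^\pi$ are those constant on blocks, and $W_\pi^d$ is a stable complement to them. So $N^\pi_0$ restricts to $(\Delta^\pi\cap U^n)\times W_\pi^d$.

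Put $Z=(\Delta^\pi_{j-1})_s$. By Lemma \ref{lem:normal}, there is an $S_\pi$-equivariant isomorphism
\[
\PP(N^\pi_{j-1})_s\cong Z\times\PP(W_\pi^d).
\]
The group $S'_\pi$ acts trivially on $\Delta^\pi$, hence on its proper transform, and hence on $Z$. Proposition \ref{prop:model}, applied over $k(s)$, shows that the summand of \eqref{eq:step} indexed by $\pi$ is divisible by $\LL$.
\end{proof}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[AT]{AT} D. Abramovich and M. Temkin, \emph{Torification of diagonalizable group actions on toroidal schemes}, arXiv:1407.2629.

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{On fixed point schemes of actions of multiplicative and additive groups}, Topology \textbf{12} (1973), 99--103.

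\bibitem[Bu]{Burke} A. Burke, \emph{Involution on the graded Grothendieck ring of varieties and $\mathbb{D}$-singularities}, arXiv:2508.17587.

\bibitem[ES]{ES} L. Esser and F. Scavia, \emph{Quotient singularities in the Grothendieck ring of varieties}, arXiv:2208.14313.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{On a rationality question in the Grothendieck ring of varieties}, arXiv:0908.2251.

\bibitem[G]{Gottsche} L. G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. \textbf{8} (2001), 613--627.

\bibitem[LL1]{LLsr} M. Larsen and V. Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. \textbf{3} (2003), 85--95.

\bibitem[LL2]{LL} M. Larsen and V. Lunts, \emph{Rationality criteria for motivic zeta functions}, Compos. Math. \textbf{140} (2004), 1537--1560.

\bibitem[Lo]{Looijenga} E. Looijenga, \emph{Motivic measures}, Ast\'erisque \textbf{276} (2002), 267--297.

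\bibitem[Lu]{Luna} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973), 81--105.

\bibitem[NS]{NS} J. Nicaise and E. Shinder, \emph{The motivic nearby fiber and degeneration of stable rationality}, Invent. Math. \textbf{217} (2019), 377--413.

\bibitem[Sa]{Saltman} D. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Sh]{Shein} V. Shein, \emph{Singularities of symmetric powers and irrationality of motivic zeta functions}, arXiv:2508.15065.

\bibitem[U]{Ulyanov} A. Ulyanov, \emph{Polydiagonal compactification of configuration spaces}, J. Algebraic Geom. \textbf{11} (2002), 129--159.

\end{thebibliography}

\end{document}
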